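\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb,enumerate}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremnonumber}{Theorem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\mf}{\mathfrak{m}}
\newcommand{\lk}{\operatorname{lk}}

\begin{document}

\title{Tetrahedral curves in any number of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Francisco determined which tetrahedral curves in $\pr^3$ are arithmetically Cohen-Macaulay. We give explicit numerical solutions of the same problem, in every projective space, for unions of fat coordinate subspaces of codimension two and for unions of fat coordinate lines. Apart from hypersurfaces and points, these are the only dimensions in which the answer is always independent of the field. In every codimension, we show that if one symbolic power of order at least three is Cohen-Macaulay, then all symbolic powers are, and we determine the exponents for which this happens.
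\end{abstract}

\maketitle

\section{Introduction} \label{s.intro}

This paper extends the classification of arithmetically Cohen-Macaulay (ACM) tetrahedral curves from four variables to any number of variables. Let $K$ be a field, let $[n]=\{1,\dots,n\}$, and put $P_F=(x_u:u\in F)$ for $F\subseteq[n]$. We consider the unmixed ideals of height $h$ of the form
\[ I(p)=\bigcap_{F\subseteq[n],\ |F|=h}P_F^{\,p_F}\subseteq R=K[x_1,\dots,x_n], \]
where the $p_F$ are nonnegative integers. We call $I(p)$ Cohen-Macaulay when $R/I(p)$ is. Tetrahedral curves are the case $n=4$, $h=2$.

Schwartau \cite{S} found the ACM tetrahedral curves for which the exponents of two skew lines vanish. Migliore and Nagel \cite{MN} gave an algorithm for the general tetrahedral curve and asked for an explicit list, which Francisco supplied in \cite[Theorem 5.3]{F}. He also observed that for $h=2$ and any $n$ the problem is equivalent to the chordality of a graph whose size grows with the exponents, but he did not turn this into numerical conditions \cite[Remark 3.2]{F}. Giang and Hoa \cite{GH} reproved his theorem by integer programming and computed the deficiency module of a tetrahedral curve.

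For general $n$ and $h$, Minh and Trung \cite{MT2} showed that $I(p)$ is Cohen-Macaulay exactly when none of a certain family of linear systems has a solution in $\N^n$. There is one system for each non-Cohen-Macaulay complex generated by facets of the Stanley-Reisner complex of $\sqrt{I(p)}$. Much more is known when all nonzero exponents are equal, that is, for symbolic powers of squarefree ideals. Curves of this type are settled in \cite{MT1}. All symbolic powers of a Stanley-Reisner ideal are Cohen-Macaulay precisely for matroids \cite{MT2,V}, and Terai and Trung \cite{TT} proved that one symbolic power of order at least three already forces this. For arbitrary exponents, we know of no earlier answer to the following question beyond $\pr^3$.

\begin{question} \label{q.main}
For which $n$ and $h$ can the Cohen-Macaulay ideals $I(p)$ be described by explicit conditions on the exponents alone, and what are the conditions?
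\end{question}

If $h=1$ or $n-h\le1$, then $I(p)$ is always Cohen-Macaulay. If $h\ge3$ and $n-h\ge3$, the answer depends on the characteristic of $K$ (Remark~\ref{r.field}), so no such description exists. We settle the two remaining cases, $h=2$ and $n-h=2$. The first is Theorem~\ref{t.heighttwo}:

\begin{theoremnonumber}
The ideal $\bigcap_{u<v}(x_u,x_v)^{p_{uv}}$ fails to be Cohen-Macaulay if and only if, after a renumbering of the variables, one of the following holds.
\begin{enumerate}[(a)]
\item We have $p_{12},p_{34}>0$ and, with $t=p_{12}+p_{34}-2$,
\[ p_{13}+p_{24}\le t,\qquad p_{14}+p_{23}\le t,\qquad p_{uv}+p_{uy}+p_{vy}\le 2t+1 \]
for all distinct $u,v,y\in\{1,2,3,4\}$. If the first two inequalities are both equalities, then $p_{23}+p_{24}+p_{34}$ is odd.
\item For some $r$ with $5\le r\le n$, and with indices $1,\dots,r$ read modulo $r$, the numbers
\[ a_s=\tfrac12\big(p_{s-2,s}+p_{s,s+2}+p_{s-1,s+1}-p_{s-2,s+1}-p_{s-1,s+2}-1\big) \]
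are nonnegative integers, $p_{s,s+1}\le a_s+a_{s+1}$ for all $s$, and $p_{ss'}=a_s+a_{s'}+1$ whenever $s'\not\equiv s-1,s,s+1$.
\end{enumerate}
\end{theoremnonumber}

For $n=4$ only (a) can occur, and this is Francisco's theorem. Every length $r$ in (b) is needed. Theorem~\ref{t.curves} gives the answer for $n-h=2$, that is, for curves in $\pr^{n-1}$, again by linear inequalities and parity conditions. Each criterion can be checked in a number of arithmetic operations that is polynomial in $n$ and independent of the exponents.

The result on curves leads to a theorem in every height, Theorem~\ref{t.powers}, which removes the squarefree hypothesis from the theorem of Terai and Trung:

\begin{theoremnonumber}
Let $n$, $h$ and $p$ be arbitrary. If $R/I(p)^{(m)}$ satisfies Serre's condition $(S_2)$ for one $m\ge3$, then it is Cohen-Macaulay for every $m\ge1$. This happens if and only if $R/\sqrt{I(p)}$ satisfies $(S_2)$ and no set of $h+2$ variables has a defect, an explicit system of inequalities given in Definition~\ref{d.defect}.
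\end{theoremnonumber}

The bound $3$ is sharp. Valuated matroids satisfy the criterion, and in height two it says that the $p_{uv}$ are the distances between subtrees of a metric tree.

All three proofs start from a vector $a$ that witnesses the failure of the criterion of Minh and Trung, and move it to a special position.
\begin{itemize}
\item For curves, a witness of largest degree is supported on four variables, up to one extra unit. This leaves a system with two free parameters.
\item In height two, a witness gives a chordless cycle in a graph. If the shortest such cycle has length at least five, then it determines the witness.
\item In general, we slide a real vector along a ray. Under the stated conditions, the order in which facets appear is a shelling.
\end{itemize}

Section~\ref{s.prelim} recalls the tools we need. We treat curves in Section~\ref{s.curves}, height two in Section~\ref{s.heighttwo}, and symbolic powers in Section~\ref{s.powers}.

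\section{Preliminaries on degree complexes and graphs} \label{s.prelim}

\subsection{Degree complexes}

We write $\N=\{0,1,\dots\}$ and $\mf=(x_1,\dots,x_n)$, and $e_1,\dots,e_n$ are the unit vectors. For $a\in\R^n$, put $a(F)=\sum_{u\in F}a_u$ and $|a|=a([n])$. Subscripts that denote pairs are unordered. The zero ring counts as Cohen-Macaulay, and the void complex counts as connected, shellable and Cohen-Macaulay.

\begin{definition}
For $a\in\R_{\ge0}^n$, the \textbf{degree complex} $\Delta_a(p)$ is the simplicial complex whose facets are the sets $[n]\setminus F$ with $|F|=h$ and $a(F)<p_F$.
\end{definition}

Thus $\Delta_0(p)$ is the Stanley-Reisner complex of $\sqrt{I(p)}$. The symbolic power $I(p)^{(m)}$ equals $I(mp)$, and $\Delta_a(mp)=\Delta_{a/m}(p)$. For $U\subseteq[n]$, let $p|_U$ be the restriction of $p$ to the subsets of $U$. It defines an ideal $I(p|_U)\subseteq K[x_u:u\in U]$, which is obtained from $I(p)$ by setting the other variables equal to $1$. We have
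\begin{equation} \label{e.link}
\lk_{\Delta_a(p)}([n]\setminus U)=\Delta_{a|_U}(p|_U),
\end{equation}
where the link of a nonface is void.

Part (i) of the next result is Takayama's formula \cite{Ta}, in the form given in \cite[Section 1]{MT2}. Part (ii) is \cite[Theorem 1.6]{MT2}.

\begin{theorem} \label{t.mt}
\begin{enumerate}[(i)]
\item Let $a\in\Z^n$, let $W=\{u:a_u<0\}$, and let $a^+$ be the positive part of $a$. Then
\[ H^i_\mf(R/I(p))_a\cong\widetilde H^{\,i-|W|-1}(\lk_{\Delta_{a^+}(p)}W;K). \]
\item $I(p)$ is Cohen-Macaulay if and only if $\Delta_a(p)$ is Cohen-Macaulay over $K$ for every $a\in\N^n$.
\end{enumerate}
\end{theorem}

\subsection{Two families of graphs}

When $n-h=2$, we index the exponents by lines and write
\[ w_{uv}=p_{[n]\setminus\{u,v\}},\qquad \ell_{uv}(a)=|a|-a_u-a_v. \]
The scheme defined by $I(p)$ is denoted by $C(w)\subset\pr^{n-1}$. The degree complex is now a graph $\Gamma_a$ without isolated vertices, and $uv$ is an edge exactly when $\ell_{uv}(a)<w_{uv}$.

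When $h=2$, let $\bar G_a$ be the graph on $[n]$ in which $uv$ is an edge exactly when $a_u+a_v\ge p_{uv}$. A \textbf{hole} in a graph is an induced cycle of length at least four, and a graph is \textbf{chordal} if it has no holes.

\begin{corollary} \label{c.graphs}
\begin{enumerate}[(i)]
\item $C(w)$ is ACM if and only if $\Gamma_a$ is connected for all $a\in\N^n$.
\item For $h=2$, the complex $\Delta_a(p)$ is Cohen-Macaulay if and only if $\bar G_a$ is chordal. Hence $I(p)$ is Cohen-Macaulay if and only if $\bar G_a$ is chordal for all $a\in\N^n$.
\end{enumerate}
\end{corollary}

\begin{proof}
A pure one-dimensional complex is Cohen-Macaulay exactly when it is connected, which gives (i). For (ii) we argue as in \cite{F}. The Alexander dual of the Stanley-Reisner ideal of $\Delta_a(p)$ is the edge ideal of the complement of $\bar G_a$. By Eagon and Reiner \cite{ER}, $\Delta_a(p)$ is Cohen-Macaulay if and only if this edge ideal has a linear resolution. By Fr\"oberg \cite{Fro}, this holds if and only if $\bar G_a$ is chordal.
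\end{proof}

\begin{remark} \label{r.field}
The six-vertex triangulation of the real projective plane is Cohen-Macaulay if and only if $\operatorname{char}K\ne2$; see \cite[Section 5.3]{BH}. Its ideal is an $I(p)$ with $h=n-h=3$. Adjoining a variable to the ring raises $n-h$, and adjoining it to both the ring and the ideal raises $h$. So the answer depends on $K$ whenever $h\ge3$ and $n-h\ge3$.
\end{remark}

\section{Curves} \label{s.curves}

We first solve a system in four integer unknowns, and then reduce the ACM property of $C(w)$ to that system. A \textbf{labelling} is a tuple $(i,j,k,l)$ such that $\{\{i,j\},\{k,l\}\}=\{\{1,2\},\{3,4\}\}$. Formulas in $i,j,k,l$ are meant for all labellings unless we say otherwise.

\begin{definition} \label{d.margins}
Let integers $q_{12},q_{34}$, $\nu_1,\dots,\nu_4$ and $w_{13},w_{14},w_{23},w_{24}$ be given, and put $t=q_{12}+q_{34}$. The \textbf{margins} of $(q,\nu,w)$ are the numbers
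\begin{align*}
\alpha_{ij}&=t+q_{ij}-\nu_i-\nu_j, & \beta_{ik}&=t-w_{ik}-w_{jl},\\
\gamma_{ik}&=2t-w_{ik}-\nu_j-\nu_l, & \delta_j&=2t+q_{ij}-w_{ik}-w_{il}-2\nu_j.
\end{align*}
\end{definition}

Suppose that real numbers $a_1,\dots,a_4$ satisfy $a_i+a_j=q_{kl}$. Put $y_i=t-\nu_i-a_i$ and $y_{ik}=t-w_{ik}-a_i-a_k$. Then
\begin{equation} \label{e.sums}
\begin{aligned}
\alpha_{ij}&=y_i+y_j, & \beta_{ik}&=y_{ik}+y_{jl},\\
\gamma_{ik}&=y_{ik}+y_j+y_l,\qquad & \delta_j&=y_{ik}+y_{il}+2y_j.
\end{aligned}
\end{equation}

The case $\nu_i=q_{ij}$ of the next lemma is the partition problem solved in \cite{F}. As in \cite{GH}, we use Fourier-Motzkin elimination.

\begin{lemma} \label{l.partition}
The system
\begin{equation} \label{e.system}
a_i+a_j=q_{kl},\qquad a_i\le t-\nu_i,\qquad a_i+a_k\le t-w_{ik}
\end{equation}
has an integer solution if and only if all margins are nonnegative and, in case $\beta_{13}=\beta_{14}=0$, the number $q_{12}+w_{13}+w_{14}$ is even.
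\end{lemma}

\begin{proof}
If there is an integer solution, the margins are nonnegative by \eqref{e.sums}. If also $\beta_{13}=\beta_{14}=0$, then $y_{13}=y_{14}=0$, and so $2a_1=2t-q_{12}-w_{13}-w_{14}$. This proves necessity.

For the converse, take $\{i,j\}=\{1,2\}$ and $\{k,l\}=\{3,4\}$. Given integers $a_1,a_2$ with sum $q_{34}$, each $a_k$ is subject to the three integer upper bounds
\[ t-\nu_k,\qquad t-w_{1k}-a_1,\qquad t-w_{2k}-a_2. \]
Suitable $a_3,a_4$ exist exactly when each bound for $a_3$ plus each bound for $a_4$ is at least $q_{12}$. Three of these nine conditions say that $\alpha_{34},\beta_{13},\beta_{14}\ge0$. The other six, together with $a_i\le t-\nu_i$, say that $a_i\le M_i=\min\{X_i,Y_{i3},Y_{i4},Z_i\}$, where
\[ X_i=t-\nu_i,\quad Y_{ik}=2t-q_{12}-w_{ik}-\nu_l,\quad Z_i=t-\tfrac12(q_{12}+w_{i3}+w_{i4}). \]
It remains to prove that $\lfloor M_1\rfloor+\lfloor M_2\rfloor\ge q_{34}$. The possible values of $M_1+M_2$ are
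\begin{align*}
X_1+X_2&=q_{34}+\alpha_{12}, & X_j+Y_{ik}&=q_{34}+\gamma_{ik},\\
X_j+Z_i&=q_{34}+\tfrac12\delta_j, & Y_{1k}+Y_{2k}&=q_{34}+\delta_l,\\
Y_{ik}+Y_{jl}&=q_{34}+\alpha_{34}+\beta_{ik}, & Y_{ik}+Z_j&=q_{34}+\tfrac12(\delta_l+\beta_{ik}),\\
Z_1+Z_2&=q_{34}+\tfrac12(\beta_{13}+\beta_{14}).
\end{align*}
Hence $M_1+M_2\ge q_{34}$. Since $M_1,M_2\in\frac12\Z$, rounding down can destroy this inequality only if it is an equality and neither $M_i$ is an integer. In that case $M_i=Z_i$ for both $i$, so $\beta_{13}=\beta_{14}=0$ and $q_{12}+w_{13}+w_{14}$ is odd. This is excluded by hypothesis.
\end{proof}

By a \textbf{cut} we mean a partition $[n]=A\sqcup B$ with $1,2\in A$ and $3,4\in B$. A vector $a\in\N^n$ \textbf{separates} the cut if $12$ and $34$ are edges of $\Gamma_a$ and no edge of $\Gamma_a$ joins $A$ to $B$. By Corollary~\ref{c.graphs}, $C(w)$ fails to be ACM exactly when, after renumbering, some vector separates some cut.

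\begin{proposition} \label{p.normal}
Suppose that a cut is separated by some vector. Then it is separated by a vector $a$ with $\ell_{12}(a)=w_{12}-1$ and $\ell_{34}(a)=w_{34}-1$ for which one of the following holds:
\begin{enumerate}[(a)]
\item $\sum_{u>4}a_u=0$;
\item $\sum_{u>4}a_u=1$ and $\ell_{ik}(a)=w_{ik}$ for all labellings.
\end{enumerate}
\end{proposition}

\begin{proof}
A separating vector satisfies $|a|\le\ell_{12}(a)+\ell_{34}(a)<w_{12}+w_{34}$, so we may choose one with $|a|$ maximal. Adding $e_1$ fixes $\ell_{12}$, raises $\ell_{34}$ by one, and lowers no $\ell_{uv}$. Maximality therefore forces $\ell_{34}(a)=w_{34}-1$. Likewise $\ell_{12}(a)=w_{12}-1$.

If $\sum_{u>4}a_u\ge2$, remove a total of two units from the coordinates $u>4$ and add $e_1+e_2+e_3+e_4$. The degree rises by two and each coordinate rises by at most one, so no $\ell_{uv}$ decreases. Moreover, $\ell_{12}$ and $\ell_{34}$ are unchanged. The new vector separates the cut, a contradiction.

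Finally, suppose that $\sum_{u>4}a_u=1$, say $a_5=1$. Passing to $a-e_5+e_i+e_k$ raises the degree by one and fixes $\ell_{12}$ and $\ell_{34}$. It lowers $\ell_{ik}$ by one and lowers no other $\ell_{uv}$. The new vector does not separate the cut, so $\ell_{ik}(a)=w_{ik}$.
\end{proof}

Given a cut, we now specify the data of Definition~\ref{d.margins}. Put $q_{ij}=w_{ij}-1$, so that $t=w_{12}+w_{34}-2$, and put
\begin{equation} \label{e.nu}
\nu_i=\max\big(\{w_{ij}-1\}\cup\{w_{iv}: v>4,\ v\text{ and }i\text{ on opposite sides of the cut}\}\big).
\end{equation}

\begin{theorem} \label{t.curves}
The curve $C(w)\subset\pr^{n-1}$ fails to be ACM if and only if, after a renumbering of the variables, $w_{12},w_{34}>0$ and there is a cut $A\sqcup B$ satisfying one of the following.
\begin{enumerate}[(a)]
\item We have $w_{uv}\le t$ for all $u\in A$ and $v\in B$ with $u,v>4$, and
\begin{align*}
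\nu_i+\nu_j&<t+w_{ij}, & w_{ik}+w_{jl}&\le t,\\
w_{ik}+\nu_j+\nu_l&\le2t, & w_{ik}+w_{il}+2\nu_j&<2t+w_{ij}.
\end{align*}
If $w_{13}+w_{24}=w_{14}+w_{23}=t$, then $w_{12}+w_{13}+w_{14}$ is odd.
\item We have $n\ge5$ and $w_{13}+w_{24}=w_{14}+w_{23}=t$, and the four numbers $a_j=\frac12(w_{ik}+w_{il}-w_{ij})$ are nonnegative integers. With $a_5=1$ and $a_u=0$ for $u>5$, we have $w_{uv}+a_u+a_v<t$ for all $u\in A$ and $v\in B$.
\end{enumerate}
\end{theorem}

\begin{proof}
We match the two cases with those of Proposition~\ref{p.normal}.

Let $a\in\Z^n$ be supported on $\{1,2,3,4\}$. The equations $\ell_{ij}(a)=w_{ij}-1$ are the equations in \eqref{e.system}. Given them, $|a|=t$, and $a_j\ge0$ is equivalent to $a_i\le t-q_{ij}$. The absence of edges across the cut means that $w_{uv}+a_u+a_v\le t$ for $u\in A$ and $v\in B$. So a separating vector of type (a) exists exactly when \eqref{e.system} has an integer solution and $w_{uv}\le t$ for all $u\in A$, $v\in B$ with $u,v>4$. The four displayed inequalities say that the margins are nonnegative, so by Lemma~\ref{l.partition} this is condition (a).

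Next let $a$ be a separating vector of type (b), numbered so that $a_5=1$. Each of $\ell_{12}+\ell_{34}$, $\ell_{13}+\ell_{24}$ and $\ell_{14}+\ell_{23}$ takes the value $|a|+1$ at $a$. Thus $t=|a|+1=w_{13}+w_{24}=w_{14}+w_{23}$. Also
\[ w_{ik}+w_{il}=2a_j+(a_k+a_l+2)=2a_j+w_{ij}. \]
Since no edge crosses the cut, (b) follows. Conversely, the vector defined in (b) satisfies $a_i+a_j=t-w_{ij}=w_{kl}-2$. Hence $|a|=t-1$ and $\ell_{ij}(a)=w_{ij}-1$, and the last condition in (b) shows that $a$ separates the cut.
\end{proof}

\begin{example} \label{e.extra}
Let $w_{12}=w_{34}=2$ and $w_{13}=w_{14}=w_{23}=w_{24}=1$, and let all other exponents vanish. Condition (a) fails for the pair $\{12,34\}$ by parity, and for the other pairs because they have $t=0$. So the curve is ACM in $\pr^3$. In $\pr^4$, condition (b) holds with $a=e_5$, and the curve is not ACM. Thus (b) cannot be omitted.
\end{example}

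\begin{remark}
One need not run through all cuts. In Lemma~\ref{l.partition} we may take $a_1=\lfloor M_1\rfloor$, and then take $a_3$ to be the least of its three upper bounds. Each of these is a minimum of terms involving at most one $\nu_i$, and each $\nu_i$ takes at most $n$ values as the cut varies. So each pair of disjoint edges yields $O(n^2)$ explicit candidates for $a$, including those in (b). It suffices to test the resulting $O(n^6)$ graphs $\Gamma_a$ for connectedness.
\end{remark}

For $n=4$ we recover \cite[Theorem 5.3]{F}, in the following form.

\begin{corollary} \label{c.four}
For $n=4$ and $h=2$, the ideal $I(p)$ fails to be Cohen-Macaulay if and only if condition (a) of the first theorem of the introduction holds after renumbering.
\end{corollary}

\begin{proof}
Here $\nu_i=q_{ij}$, $w_{ij}=p_{kl}$ and $w_{ik}=p_{jl}$. Therefore $\alpha_{ij}=p_{ij}-1$, $\gamma_{ik}\ge\beta_{ik}$, and $\delta_j=2t+1-(p_{jk}+p_{jl}+p_{kl})$. Also $w_{12}+w_{13}+w_{14}=p_{23}+p_{24}+p_{34}$. Now apply Theorem~\ref{t.curves}.
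\end{proof}

\section{Long cycles in height two} \label{s.heighttwo}

In this section $h=2$, and all vectors lie in $\N^n$. By Corollary~\ref{c.graphs}, some $\bar G_a$ has a hole of length four if and only if $I(p|_U)$ fails to be Cohen-Macaulay for some $U$ with $|U|=4$. Corollary~\ref{c.four} decides this. We show that when there are no such holes, the shortest holes leave no freedom in the choice of $a$.

The edges of a cycle will be called its \textbf{sides}, and the other pairs of its vertices its \textbf{diagonals}.

\begin{proposition} \label{p.rigid}
Let $r$ be the least length of a hole in any of the graphs $\bar G_b$, and suppose that $r\ge5$. If $Z$ is a hole of length $r$ in $\bar G_a$, then $p_{uv}=a_u+a_v+1$ for every diagonal $uv$ of $Z$, and $p_{uv}=a_u+a_v$ for at least one side $uv$.
\end{proposition}

\begin{proof}
Call $p_{uv}-a_u-a_v$ the slack of $uv$. It is positive on diagonals and nonpositive on sides.

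We claim that all diagonals at a given vertex $u$ have the same slack. Let $c$ be the least of their slacks. The graph induced by $\bar G_{a+ce_u}$ on the vertices of $Z$ consists of $Z$ and the diagonals at $u$ of slack $c$. Write the path $Z-u$ as $y_1,\dots,y_{r-1}$. In the new graph, $u$ is adjacent to $y_1$, to $y_{r-1}$, and to at least one other $y_s$. If it is not adjacent to all of them, it has neighbors $y_s$ and $y_{s'}$ with $s'\ge s+2$ and no neighbor in between. Then $u,y_s,\dots,y_{s'}$ is a hole of length less than $r$. This contradiction proves the claim, for every $a$ such that $Z$ is a hole of $\bar G_a$.

Suppose that the common slack at $u$ is at least two. Then $Z$ is also a hole of $\bar G_{a+e_u}$. Choose a diagonal $uv$. Since $r\ge5$, there is a second diagonal $vv'$ at $v$. By the claim, $uv$ and $vv'$ have equal slacks both for $a$ and for $a+e_u$. But adding $e_u$ changes the first slack and not the second. Hence every diagonal has slack one.

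Finally, suppose that every side has negative slack. Then $a_u>0$ for some vertex $u$ of $Z$, and $Z$ is a hole of $\bar G_{a-e_u}$. For this vector the diagonals at $u$ have slack two, contrary to what we have just proved.
\end{proof}

\begin{definition}
Let $u,v,y\in[n]$ be distinct, and suppose that
\[ b_u=\tfrac12(p_{uv}+p_{uy}-p_{vy})\quad\text{and}\quad b_v=\tfrac12(p_{uv}+p_{vy}-p_{uy}) \]
are nonnegative integers. For $z\ne u,v$, put
\[ b_z=\max\{0,\ p_{uz}-b_u-1,\ p_{vz}-b_v-1\}. \]
We call $b\in\N^n$ a \textbf{test vector}. There are at most $3\binom n3$ test vectors.
\end{definition}

\begin{theorem} \label{t.heighttwo}
For $I=\bigcap_{u<v}(x_u,x_v)^{p_{uv}}$, the following are equivalent.
\begin{enumerate}[(i)]
\item $I$ is Cohen-Macaulay.
\item No renumbering of the variables satisfies condition (a) or condition (b) of the first theorem of the introduction.
\item No renumbering satisfies (a), and $\bar G_b$ is chordal for every test vector $b$.
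\end{enumerate}
\end{theorem}

\begin{proof}
By Corollaries~\ref{c.graphs} and~\ref{c.four}, condition (a) holds after renumbering exactly when some $\bar G_a$ has a hole of length four. If (b) holds, extend $(a_1,\dots,a_r)$ by zeros; then $1,\dots,r$ is a hole of $\bar G_a$. So (i) implies both (ii) and (iii).

Now suppose that $I$ is not Cohen-Macaulay and that (a) never holds. Choose $a$ and a hole $Z$ of $\bar G_a$ of the least possible length $r$. Then $r\ge5$. By Proposition~\ref{p.rigid}, we may number $Z$ as $1,\dots,r$ in cyclic order so that $p_{12}=a_1+a_2$, and $p_{ss'}=a_s+a_{s'}+1$ on all diagonals.

Because $r\ge5$, indices differing by two or three form a diagonal. Substituting for the five diagonals gives
\[ p_{s-2,s}+p_{s,s+2}+p_{s-1,s+1}-p_{s-2,s+1}-p_{s-1,s+2}=2a_s+1. \]
Thus (b) holds, and (ii) fails.

The pairs $14$ and $24$ are diagonals, so $p_{12}+p_{14}-p_{24}=2a_1$ and $p_{12}+p_{24}-p_{14}=2a_2$. Hence $(u,v,y)=(1,2,4)$ gives a test vector $b$ with $b_1=a_1$ and $b_2=a_2$. For $3\le z\le r$, both $p_{1z}-a_1-1$ and $p_{2z}-a_2-1$ are at most $a_z$. At least one of them equals $a_z$, since at least one of $1z$ and $2z$ is a diagonal. Therefore $b$ agrees with $a$ on $Z$. So $Z$ is a hole of $\bar G_b$, and (iii) fails.
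\end{proof}

Condition (iii) consists of $O(n^4)$ inequalities and parity conditions, and $O(n^3)$ chordality tests on graphs with $n$ vertices. The next example shows that no bounded number of variables suffices to detect failure, even when all exponents are positive.

\begin{example} \label{e.polygon}
Fix $n\ge5$ and $c\in\N$. Let $p_{uv}=2c$ on the sides of an $n$-gon and $p_{uv}=2c+1$ on its diagonals. For $a=(c,\dots,c)$, the graph $\bar G_a$ is the $n$-gon, so $I(p)$ is not Cohen-Macaulay.

Let $Z$ be a hole of length $r$ in any $\bar G_a$, and put $b_u=a_u-c$. Then $b_u+b_v\ge0$ on the sides of $Z$, and $b_u+b_v\le0$ on its diagonals. Summing gives $2b(Z)\ge0\ge(r-3)b(Z)$, so all these inequalities are equalities. It follows that the sides of $Z$ are sides of the $n$-gon, so $r=n$. Hence $I(p|_U)$ is Cohen-Macaulay for every proper subset $U$ of $[n]$.
\end{example}

Tetrahedral curves are always locally Cohen-Macaulay, and their deficiency modules can be arbitrarily large \cite{GH}. Proposition~\ref{p.rigid} shows that this is special to $\pr^3$.

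\begin{corollary} \label{c.buchsbaum}
Let $h=2$ and $n\ge5$. Suppose that $I(p)$ defines a locally Cohen-Macaulay subscheme of $\pr^{n-1}$ that is not ACM. Then $H^{n-3}_\mf(R/I(p))$ has length one, and $H^i_\mf(R/I(p))=0$ for $i<n-3$.
\end{corollary}

\begin{proof}
The ideal $I(p|_U)$ is Cohen-Macaulay for every proper subset $U$ of $[n]$. By \eqref{e.link} and Theorem~\ref{t.mt}, only degrees $a\in\N^n$ contribute to $H^i_\mf(R/I(p))$ for $i<n-2$. Also, each $\bar G_a$ is either chordal or an $n$-cycle. Chordal graphs contribute nothing. If $\bar G_a$ is an $n$-cycle, then $\Delta_a(p)$ is the Alexander dual of a circle, so its reduced cohomology is a single copy of $K$ in degree $n-4$. It remains to show that only one $a$ gives an $n$-cycle.

Let $a$ and $a'$ give cycles with edge sets $E$ and $E'$, and put $b=a'-a$. Then $b_u+b_v>0$ on $E'\setminus E$, and $b_u+b_v<0$ on $E\setminus E'$. The sums of $b_u+b_v$ over $E$ and over $E'$ both equal $2|b|$, so $E=E'$. Proposition~\ref{p.rigid} and the formula for $a_s$ in the proof of Theorem~\ref{t.heighttwo} now give $a=a'$.
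\end{proof}

\section{Symbolic powers in arbitrary height} \label{s.powers}

We now allow any $h$. As in the squarefree case \cite{TT}, the plan is to settle curves first and then pass to higher dimension through links.

\begin{definition} \label{d.defect}
The exponents $w$ of a curve have a \textbf{defect} if, after renumbering,
\begin{align*}
\mu_i+\mu_j&<T+w_{ij}, & w_{ik}+w_{jl}&<T,\\
w_{ik}+\mu_j+\mu_l&<2T, & w_{ik}+w_{il}+2\mu_j&<2T+w_{ij}
\end{align*}
for all labellings, where $T=w_{12}+w_{34}$ and $\mu_i=\max(\{w_{ij}\}\cup\{w_{iv}:v>4\})$. For general $p$, a set $U\subseteq[n]$ with $|U|=h+2$ has a defect if the exponents $w_{uv}=p_{U\setminus\{u,v\}}$, for distinct $u,v\in U$, have one.
\end{definition}

Thus a defect says that all margins of the data $q_{ij}=w_{ij}$, $\nu_i=\mu_i$ are positive. Since $\mu_i\ge w_{ij}$, the first inequality forces $w_{12},w_{34}>0$.

We call $a\in\R^n_{>0}$ \textbf{generic} if $1,a_1,\dots,a_n$ are linearly independent over $\mathbb Q$. Increasing all coordinates of a vector by small enough amounts does not change its degree complex. So every degree complex comes from a generic vector.

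\begin{proposition} \label{p.real}
Let $n-h=2$. If $\Gamma_a$ is disconnected for some $a\in\R^n_{\ge0}$, then $w$ has a defect.
\end{proposition}

\begin{proof}
Take $a$ generic. The slacks $s_{uv}=w_{uv}-\ell_{uv}(a)$ are then distinct and nonzero, and the edges of $\Gamma_a$ are the pairs of positive slack. Let $E_1$ be the edge set of one component, and let $E_2$ consist of the other edges. Renumber so that $12$ has the largest slack in $E_1$ and $34$ has the largest slack in $E_2$.

Put $b=a+s_{34}e_1+s_{12}e_3$. No slack increases in passing to $b$. The edges in $E_1$ avoid the vertex $3$, so their slacks drop by at least $s_{12}$, and that of $12$ drops by exactly $s_{12}$. The same argument applies to $E_2$. Thus at $b$ the pairs $12$ and $34$ have slack zero, and all other pairs have negative slack.

Let $\sigma=\sum_{u>4}b_u$. Define $c_u=b_u+\sigma/2$ for $u\le4$ and $c_u=0$ for $u>4$. Then $|c|=|b|+\sigma$, so no $\ell_{uv}$ decreases in passing from $b$ to $c$, while $\ell_{12}$ and $\ell_{34}$ are unchanged. Hence $c_i+c_j=w_{kl}$ and $|c|=T$, and
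\[ w_{ik}<T-c_i-c_k,\qquad w_{iv}<T-c_i\quad(v>4). \]
Since $c_j>0$, we also have $w_{ij}=T-c_i-c_j<T-c_i$. So $\mu_i<T-c_i$. By \eqref{e.sums}, all margins are positive.
\end{proof}

\begin{proposition} \label{p.three}
If $w$ has a defect, then $C(mw)$ is not ACM for any $m\ge3$.
\end{proposition}

\begin{proof}
Let $\alpha,\beta,\gamma,\delta$ denote the margins of the defect. They are positive integers, and direct substitution gives
\[ \delta_j+\delta_l=2\gamma_{ik}+\beta_{il}\ge3. \]
Therefore either $\delta_1,\delta_2\ge2$ or $\delta_3,\delta_4\ge2$. By symmetry, assume the former.

We apply Theorem~\ref{t.curves}(a) to $mw$ and the cut with $A=\{1,2\}$, marking the corresponding data with primes. The condition on pairs with $u,v>4$ is vacuous. We have $t'=mT-2$ and $q'_{ij}=mw_{ij}-1$. By \eqref{e.nu}, $\nu'_u\le m\mu_u$ for $u=1,2$, and $\nu'_u=mw_{34}-1\le m\mu_u-1$ for $u=3,4$. Consequently
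\[ \alpha'_{ij}\ge m\alpha_{ij}-3\ge0,\qquad \beta'_{ik}=m\beta_{ik}-2>0,\qquad \gamma'_{ik}\ge m\gamma_{ik}-3\ge0, \]
and
\[ \delta'_u\ge m\delta_u-5>0\quad(u=1,2),\qquad \delta'_u\ge m\delta_u-3\ge0\quad(u=3,4). \]
All margins are nonnegative, and the parity condition is vacuous because $\beta'_{13}>0$. So $C(mw)$ is not ACM.
\end{proof}

We can now prove the general theorem. Its shelling is modelled on the line shellings of Bruggesser and Mani \cite{BM}.

\begin{theorem} \label{t.powers}
For any $n$, $h$ and $p$, the following are equivalent.
\begin{enumerate}[(i)]
\item $R/I(p)^{(m)}$ is Cohen-Macaulay for every $m\ge1$.
\item $R/I(p)^{(m)}$ satisfies $(S_2)$ for some $m\ge3$.
\item The complex $\Delta_0(p|_U)$ is connected whenever $|U|\ge h+2$, and no $U$ with $|U|=h+2$ has a defect.
\item $\Delta_a(p)$ is shellable for every $a\in\R^n_{\ge0}$.
\end{enumerate}
In particular, these conditions do not depend on $K$.
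\end{theorem}

By \eqref{e.link}, the first half of (iii) says that all links of positive dimension in $\Delta_0(p)$ are connected. This is the usual combinatorial form of $(S_2)$ for $R/\sqrt{I(p)}$.

\begin{proof}
Shellable complexes are Cohen-Macaulay, and $\Delta_a(mp)=\Delta_{a/m}(p)$. So (iv) implies (i) by Theorem~\ref{t.mt}. Clearly (i) implies (ii).

Assume (ii), and let $|U|\ge h+2$. We may suppose that $p|_U\ne0$. Put $S=K[x_u:u\in U]/I(mp|_U)$, a ring of dimension $|U|-h\ge2$. The localization of $R/I(mp)$ at $P_U$ is a flat local extension of the localization of $S$ at its irrelevant ideal, and the closed fiber is a field. Hence $S$ has depth at least two. Theorem~\ref{t.mt}(i) in degree $0$ shows that $\Delta_0(p|_U)$ is connected. If $|U|=h+2$, then $S$ is Cohen-Macaulay, so $U$ has no defect by Proposition~\ref{p.three}. This proves (iii).

We deduce (iv) from (iii) by induction on $d=n-h$. The case $d\le1$ is trivial. If $d=2$, every $\Gamma_a$ is connected by Proposition~\ref{p.real}, and connected graphs are shellable.

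Let $d\ge3$, and take $a$ generic. The ratios $p_F/a(F)$ with $p_F>0$ are distinct. List these sets as $F_1,\dots,F_N$ in order of decreasing ratio. Put $\sigma_s=[n]\setminus F_s$, and let $\Sigma_s$ be the complex generated by $\sigma_1,\dots,\sigma_s$. Each $\Sigma_s$ equals $\Delta_{\lambda a}(p)$ for some $\lambda>0$. Moreover, $\Sigma_N=\Delta_0(p)$, and $\Delta_a(p)$ is void or is one of the $\Sigma_s$. It suffices to show that $\sigma_1,\dots,\sigma_N$ is a shelling order.

Let $s\ge2$, and let $\tau$ be maximal among the faces of $\sigma_s$ that lie in $\Sigma_{s-1}$. Suppose that $0<|\tau|\le d-2$. By maximality, $\sigma_s\setminus\tau$ is disjoint from all other facets of $\lk_{\Sigma_s}\tau$, and there is at least one other facet. So this link is disconnected and has positive dimension. But (iii) passes to $p|_{[n]\setminus\tau}$, so the link is shellable by \eqref{e.link} and induction. This is a contradiction.

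Thus either $\sigma_s$ is disjoint from $\Sigma_{s-1}$, or it meets $\Sigma_{s-1}$ in a nonempty union of faces of size $d-1$. In the first case, adding $\sigma_s$ raises the number of connected components. In the second case, any two of these faces meet because $d\ge3$, so the number of components is unchanged. Since $\Sigma_N$ is connected, the first case never occurs. Hence the order is a shelling.
\end{proof}

\begin{example}
The bound $m\ge3$ is already sharp for tetrahedral curves. Let $n=4$ and $w_{12}=2$, and let the other five exponents equal $1$. Then $w$ has a defect. However, $C(w)$ and $C(2w)$ are ACM by Theorem~\ref{t.curves}, the latter because $2(w_{12}+w_{13}+w_{14})$ is even.
\end{example}

We finish by relating condition (iii) to two known structures. Let $\mathcal B=\{F:p_F>0\}$. Following Dress and Wenzel \cite{DW}, call $p$ a \textbf{valuated matroid} on $\mathcal B$ if for all $F,F'\in\mathcal B$ and $u\in F\setminus F'$ there is a $v\in F'\setminus F$ such that $F-u+v$ and $F'-v+u$ lie in $\mathcal B$ and
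\[ p_F+p_{F'}\le p_{F-u+v}+p_{F'-v+u}. \]

\begin{corollary}
If $p$ is a valuated matroid on $\mathcal B$, then all symbolic powers of $I(p)$ are Cohen-Macaulay.
\end{corollary}

\begin{proof}
The complex $\Delta_0(p)$ is the independence complex of the matroid dual to $\mathcal B$, so its links of positive dimension are connected. If $U$ had a defect, then $U\setminus\{1,2\}$ and $U\setminus\{3,4\}$ would lie in $\mathcal B$. The exchange inequality for these two sets would contradict $w_{ik}+w_{jl}<T$.
\end{proof}

For $h=2$, call $p$ a \textbf{subtree distance} if there are subtrees $T_1,\dots,T_n$ of a finite tree with nonnegative real edge lengths such that $p_{uv}$ is the distance between $T_u$ and $T_v$. Hirai \cite{H} proved that this holds if and only if, for any four distinct indices, renumbered as $1,2,3,4$ in any order,
\begin{equation} \label{e.hirai}
p_{12}+p_{34}\le\max\big\{p_{12},\ p_{34},\ p_{13}+p_{24},\ p_{14}+p_{23},\ \tfrac12\pi\big\},
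\end{equation}
where $\pi$ is the largest of the sums $p_{uv}+p_{uy}+p_{vy}$ over distinct $u,v,y\in\{1,2,3,4\}$.

\begin{corollary}
Let $m\ge3$. The ideal $\bigcap_{u<v}(x_u,x_v)^{mp_{uv}}$ is Cohen-Macaulay if and only if $p$ is a subtree distance.
\end{corollary}

\begin{proof}
For $U=\{1,2,3,4\}$ we have $\mu_i=w_{ij}=p_{kl}$ and $T=p_{12}+p_{34}$. The margins in Definition~\ref{d.defect} are $\alpha_{ij}=p_{ij}$, $\beta_{ik}=T-p_{ik}-p_{jl}$, $\gamma_{ik}\ge\beta_{ik}$, and $\delta_j=2T-(p_{jk}+p_{jl}+p_{kl})$. So a defect is the same as a failure of \eqref{e.hirai}. In the absence of defects, $\Delta_0(p|_U)$ is connected for $|U|=4$ by Proposition~\ref{p.real}. For $|U|\ge5$ it is connected because any two facets meet. Now apply Theorem~\ref{t.powers}.
\end{proof}

When $h\ge3$ and $n-h\ge3$, our results give sufficient conditions for $I(p)$ and $I(p)^{(2)}$ to be Cohen-Macaulay, but they do not characterize these two cases. By Remark~\ref{r.field}, any criterion for $I(p)$ in that range must involve the field as well as the exponents.

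\end{document}
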